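\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}

\title{K3 quartic surfaces with many lines in characteristic 2}
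\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a K3 quartic surface in characteristic 2 contains 68, 64 or at most 60 lines, and that the surfaces with more than 60 lines form an explicit 2-dimensional family. Outside this family, a singular K3 quartic surface has at most 52 lines and a supersingular one has at most 51. The bounds 60 and 51 are attained.
\end{abstract}

\maketitle

\section{Introduction}

By work of Segre~\cite{segre}, completed by Rams and Sch\"utt~\cite{64lines}, a smooth quartic surface in characteristic other than 2 and 3 has at most 64 lines. Veniani~\cite{veniani1} obtained the same bound for \emph{K3 quartic surfaces}, that is, for quartics in $\PP^3$ whose singularities, if any, are rational double points.

Over the complex numbers one also knows what happens below the maximum. Degtyarev, Itenberg and Sert\"oz~\cite{DIS} listed the smooth quartics with more than 52 lines, and Degtyarev and Rams~\cite{DR} showed that a singular K3 quartic surface never has more than 52.

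In characteristic 2 the record is held by singular surfaces. A smooth quartic has at most 60 lines by a theorem of Degtyarev~\cite{degtyarev}, and Rams and Sch\"utt~\cite{char2} gave an example with 60. They also found a 1-dimensional family $\cX$ of singular K3 quartic surfaces with 68 lines. Veniani~\cite{veniani2} proved that 68 is the maximum and that it is reached only in $\cX$. To our knowledge, 67 has remained the best bound for all other K3 quartic surfaces.

In this article we determine all K3 quartic surfaces with more lines than a smooth quartic can have. We work over an algebraically closed field $\KK$ of characteristic 2 and consider the family
\[
\cY:\ x_0x_1x_3^2+x_2^4+x_0^3(\lambda_0x_2+\mu_0x_3)+x_1^3(\lambda_1x_2+\mu_1x_3)=0,
\qquad \lambda_0\mu_1\neq\lambda_1\mu_0 .
\]
It has two moduli. Its members contain 64 lines if $\mu_0\mu_1\ne0$. Those with $\mu_0\mu_1=0$ contain 68 lines and make up the family $\cX$.

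\begin{theorem}\label{thm:main}
A K3 quartic surface over $\KK$ contains 68, 64 or at most 60 lines. It contains more than 60 lines if and only if it is projectively equivalent to a member of $\cY$.
\end{theorem}

For singular surfaces the gap is wider. We call a K3 quartic surface \emph{supersingular} if its minimal desingularization has Picard number 22.

\begin{theorem}\label{thm:gap}
Let $X$ be a K3 quartic surface over $\KK$ which is not projectively equivalent to a member of $\cY$.
\begin{enumerate}[(a)]
\item If $X$ is supersingular, then it contains at most 51 lines. This bound is attained by a singular surface.
\item If $X$ is singular, then it contains at most 52 lines.
\end{enumerate}
\end{theorem}

The optimal bound in (b) is therefore 51 or 52; we do not decide which.

Almost all of the paper is devoted to part (a), whose proof needs neither a computer nor any earlier bound on the number of lines. Its main ingredient is an exact formula for the number of classes of square $-2$ and degree 1 on a supersingular quartic (Proposition~\ref{prop:theta}). We derive it from theta series, in the spirit of Venkov's treatment of the Niemeier lattices \cite[Chapter~18]{CS} and of Borcherds' relations for vectors of $\mathrm{II}_{1,25}$ \cite[Remark~2.12]{borcherds}. Smooth supersingular quartics had already been treated in~\cite{degtyarev} by an analysis of pencils. For surfaces which are not supersingular we lift to characteristic~0, as is done there, and quote the computer-aided bounds of \cite{degtyarev} and \cite{DR}.

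The material is arranged in the following way.
\begin{description}
\item[Section~\ref{sec:K3}] We translate the problem into lattice theory and bound the number of lines in terms of the space they span.
\item[Section~\ref{sec:theta}] We establish the counting formulas.
\item[Section~\ref{sec:small}] We study the lattices of Artin invariant 1 and 2 with few roots.
\item[Section~\ref{sec:52}] We determine the singularities and the lines of a supersingular lattice with at least 52 lines.
\item[Section~\ref{sec:family}] We find the equations of the corresponding surfaces.
\item[Section~\ref{sec:proof}] We exhibit a surface with 51 lines and deduce both theorems.
\end{description}

\section{K3 quartic surfaces}\label{sec:K3}

Nothing in this section depends on the characteristic. Given a K3 quartic surface $X$, we write $\Phi(X)$ for its number of lines, $Z$ for its minimal desingularization and $h\in\NS(Z)$ for the hyperplane class.

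\subsection{Lines and singular points}

Let $S$ be an even hyperbolic lattice and let $h\in S$ have square 4. The \emph{degree} of a vector $v$ is $v\cdot h$. On $V=h^\perp\subset S\otimes\mathbb R$ we use the positive definite form $\langle x,y\rangle=-x\cdot y$, and we call $|x|^2=\langle x,x\rangle$ the \emph{norm} of $x$. The projection of $v$ to $V$ is denoted by $\bar v$, so that
\[
\langle\bar v,\bar w\rangle=\tfrac14(v\cdot h)(w\cdot h)-v\cdot w .
\]
Let $\cR$ and $\cL$ be the sets of vectors of $S$ of square $-2$ and of degree 0 and 1, respectively. We put $R=\#\cR$ and $N=\#\cL$. The elements of $\cR$ are the \emph{roots}; their Weyl group $W$ acts on $\cL$.

\begin{definition}
The pair $(S,h)$ is \emph{admissible} if $S$ has no vector of square~0 and degree~2. Its \emph{singular points} are the irreducible components of $\cR$, and its \emph{lines} are the $W$-orbits in $\cL$. The number of lines is denoted by $\Phi$ or $\Phi(S)$. A line \emph{passes through} a singular point if it is not orthogonal to it, and it is \emph{free} if it passes through none.
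\end{definition}

Points of type $\bA_1$ and $\bA_2$ are called \emph{nodes} and \emph{cusps}. The terminology is justified by a well-known lemma, cf.~\cite[\S2]{DR}.

\begin{lemma}\label{lem:dictionary}
If $X$ is a K3 quartic surface, then $(\NS(Z),h)$ is admissible, and its singular points and lines correspond bijectively to those of $X$.
\end{lemma}
\begin{proof}
Irreducible curves of degree at most 2 on $Z$ are $(-2)$-curves, so there are finitely many. By Riemann--Roch, a class of square 0 and degree 2 would move in a pencil, which is therefore impossible. The exceptional curves form a basis of $\cR$. Every orbit in $\cL$ has exactly one element $l$ with nonnegative intersection with all exceptional curves. It is effective, so $l=L+E$, where $L$ is the strict transform of a line and $E\ge0$ is exceptional. From $-2=l^2=L^2+L\cdot E+l\cdot E$ we get $L\cdot E=l\cdot E=0$. Hence $E^2=0$ and $l=L$.
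\end{proof}

From now on $(S,h)$ is admissible. The \emph{weight} of $l\in\cL$ at a singular point $P$ is the projection of $\bar l$ to the span of $P$. The orbit of $l$ is the product of the orbits of its weights.

\begin{lemma}\label{lem:products}
Let $l,l'\in\cL$ be distinct.
\begin{enumerate}[(a)]
\item We have $l\cdot l'\in\{-1,0,1\}$, and $l\cdot l'=-1$ if and only if $l'=l+r$ for a root $r$ with $l\cdot r=1$. In particular, $l\cdot l'\in\{0,1\}$ if $Wl\ne Wl'$.
\item We have $|l\cdot r|\le1$ for all roots $r$, so all nonzero weights are minuscule.
\item Two distinct lines have at most one singular point in common.
\item The weights of distinct lines through a point of type $\bD_4$ lie in distinct orbits. Hence there are at most three such lines.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $\bar l-\bar l'\neq0$ and $\bar l+\bar l'$ have norms $4+2\,l\cdot l'$ and $5-2\,l\cdot l'$. If $l\cdot l'=2$, then $l+l'$ violates admissibility. This gives (a), and (b) follows by taking $l'=l+(l\cdot r)r$.

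If two lines pass through $P$, then the contribution of $P$ to $l\cdot wl'$ takes at least two values as $w$ runs through the Weyl group of $P$. The contributions of different points vary independently, while $l\cdot wl'$ takes at most two values. This proves (c). Finally, $\bD_4$ has three orbits of minuscule weights. They consist of vectors of norm 1 and are stable under $-1$. If two lines had weights in the same orbit, two values of $l\cdot wl'$ would differ by~2.
\end{proof}

Table~\ref{tab:weights} lists the minuscule weights that we shall need.

\begin{table}[ht]
\caption{Orbits of minuscule weights.}\label{tab:weights}
\centering
\begin{tabular}{lccccc}
\toprule
 & $\bA_1$ & $\bA_2$ & $\bA_3$, end & $\bA_3$, middle & $\bD_4$\\
\midrule
number of orbits & 1 & 2 & 2 & 1 & 3\\
size of an orbit & 2 & 3 & 4 & 6 & 8\\
norm & $1/2$ & $2/3$ & $3/4$ & 1 & 1\\
\bottomrule
\end{tabular}
\end{table}

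\subsection{Rank estimates}

Suppose that $S$ has rank 22. Fix a set $T$ of singular points and representatives $l_1,\dots,l_n\in\cL$ of distinct lines. Let $\hat l_i$ be the projection of $\bar l_i$ to the orthogonal complement of $T$, and write
\begin{equation}\label{eq:hat}
|\hat l_i|^2=\tfrac94-\delta_i,\qquad \langle\hat l_i,\hat l_j\rangle=\tfrac14-m_{ij}\quad(i\ne j).
\end{equation}
Here $\delta_i$ is the sum of the norms of the weights of $l_i$ at the points of $T$. Since $\hat l_j$ is the average of $\bar l_j$ over the Weyl group of $T$, Lemma~\ref{lem:products} gives $0\le m_{ij}\le1$. If both lines pass through $P\in T$, then $m_{ij}$ is congruent modulo $\ZZ$ to the inner product of their weights at $P$. Thus $m_{ij}=1/2$ for a node and $m_{ij}\in\{1/3,2/3\}$ for a cusp. For two end weights of $\bA_3$ we have $m_{ij}=3/4$ if they lie in the same orbit, and $m_{ij}=1/4$ otherwise.

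The next lemma is a variant of the linear programming bound of Delsarte, Goethals and Seidel~\cite{DGS}.

\begin{lemma}\label{lem:rank}
Let $U\subset V$ be a subspace of dimension $u$ which is orthogonal to $T$ and to $l_1,\dots,l_n$. Then
\begin{equation}\label{eq:rank}
49(u+\rk T)-\sum_i(9\delta_i+\delta_i^2)+\sum_{i\ne j}m_{ij}(1-m_{ij})\le162+\tfrac3{16}(68-n)^2 .
\end{equation}
Moreover, $n\le54$ if $u=4$, and $n\le46$ if $u=5$.
\end{lemma}
\begin{proof}
The Gram matrix $(g_{ij})$ of the $\hat l_i$ is positive semidefinite of rank at most $d=21-u-\rk T$. If $t$ is its trace, then $\sum g_{ij}\ge0$ and $\sum g_{ij}^2\ge2yt-y^2d$ for every real $y$. Summing $(g_{ij}-\frac14)(g_{ij}+\frac34)$ over all $i,j$, we obtain
\[
\sum_i(2-\delta_i)(3-\delta_i)-\sum_{i\ne j}m_{ij}(1-m_{ij})\ge2yt-y^2d-\tfrac3{16}n^2 .
\]
For $y=7$ this is \eqref{eq:rank}. For $T=\emptyset$ and $y=t/d$ it reads $n\le32d/(27-d)$, which gives the last assertion.
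\end{proof}

\begin{proposition}\label{prop:estimate}
Suppose that $\Phi\ge52$ and that $\cR$ is of type $\nu\bA_1$, $\bA_2+\nu\bA_1$ or $\bA_3+\nu\bA_1$. Put $\kappa=0$, $97$ or $147$ accordingly. If a subspace of $V$ of dimension $u$ is orthogonal to all roots and to all but $j\le6$ lines, then
\begin{equation}\label{eq:estimate}
45\nu+\kappa+49u\le54+3N+6j+\tfrac3{16}j^2 .
\end{equation}
\end{proposition}
\begin{proof}
We apply \eqref{eq:rank} to $n=52-j$ lines, with $T$ the set of all singular points. If $o_i$ is the size of the orbit of $l_i$, then $\sum(o_i-1)\le N-52$. Adding three times this inequality to \eqref{eq:rank} produces the right-hand side of \eqref{eq:estimate}.

Consider a line whose nonzero weights have norms $\delta_P\le1$ and orbits of sizes $o_P\ge2$. Then $\delta=\sum\delta_P$ and $o=\prod o_P$ satisfy
\[
9\delta+\delta^2-3(o-1)\le\sum_P\bigl(9\delta_P+\delta_P^2-3(o_P-1)\bigr),
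\]
because $2\delta_P\delta_Q\le3(o_P-1)(o_Q-1)$. The summand equals $7/4$ for a node and $4/9$ for a cusp, and it is negative for $\bA_3$. By Lemma~\ref{lem:products}(c) we can now estimate the left-hand side point by point. A node on $k$ of the lines contributes at least
\[
49-\tfrac74k+\tfrac14k(k-1)=45+\tfrac14(k-4)^2\ge45 .
\]
A cusp contributes at least $98-\frac49k+\frac29k(k-1)>97$, and a point of type $\bA_3$ at least 147.
\end{proof}

\section{Supersingular pairs}\label{sec:theta}

\begin{definition}
An admissible pair $(S,h)$ is \emph{supersingular} if $\cL\neq\emptyset$, $\rk S=22$, $2S^\vee\subset S$ and $v^2\in\ZZ$ for all $v\in S^\vee$.
\end{definition}

By results of Artin~\cite{artin} and of Rudakov and Shafarevich~\cite{rud-sha}, the pair of a supersingular K3 quartic surface over $\KK$ containing a line is supersingular in this sense; see also \cite[\S\S2.2, 3.1]{degtyarev}.

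For a supersingular pair, $v\mapsto v^2\bmod2$ is a quadratic form on the $\mathbb F_2$-vector space $S^\vee/S$, with nondegenerate bilinear form $2\,v\cdot w\bmod2$. The dimension of this space is $2\sigma$, where $\sigma$ is the \emph{Artin invariant}. There is no even unimodular lattice of signature $(1,21)$. Hence $\sigma\ge1$, and for $\sigma=1$ all vectors of $S^\vee\setminus S$ have odd square.

Three finite subsets of $S^\vee\setminus S$ will control the number of lines:
\begin{align*}
\cA&=\{v\in S^\vee: v^2=-1,\ v\cdot h=0\},\\
\cB&=\{v\in S^\vee: v^2=-1,\ v\cdot h=1\},\\
\cC&=\{v\in S^\vee: v^2=0,\ v\cdot h=2\}.
\end{align*}
We denote their cardinalities by $a,b,c$. The involutions $v\mapsto-v$ and $v\mapsto h-v$ show that $a$ and $c$ are even. Note that $h/2\notin S^\vee$ because $\cL\ne\emptyset$, and that no $v\in S^\vee$ has square 0 and degree 1, because $2v\in S$. Consequently, the only vectors of $S^\vee$ of degree $-1$, 0, 1 or 2 with nonnegative square are 0 and the elements of $\cC$.

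\subsection{Counting formulas}

\begin{proposition}\label{prop:theta}
Every supersingular pair satisfies
\begin{align}
N&=2^{5-\sigma}(10+a-c),\label{eq:N}\\
R+12&=2^{4-\sigma}(6+a+b+c),\label{eq:R}\\
\sum_{l\in\cL}\bar l&=2^{5-\sigma}\sum_{v\in\cB}\bar v.\label{eq:sum}
\end{align}
In particular,
\begin{equation}\label{eq:NR}
N=2R+24+2^{5-\sigma}(4-b-2c).
\end{equation}
\end{proposition}

The proof rests on a lemma about modular forms. We put $q=e^{2\pi i\tau}$ and $s=2^{-\sigma}$.

\begin{lemma}\label{lem:modular}
Let $f=f_0+f_1q+\cdots$ and $f^*=f^*_0+f^*_1q^{1/2}+\cdots$ be power series in $q$ and in $q^{1/2}$, convergent on the upper half plane, such that $f(-1/\tau)=-s\tau^kf^*(\tau)$.
\begin{enumerate}[(a)]
\item If $k=6$, then $f_1=8f_0+512sf_0^*$ and $sf_1^*=8f_0+8sf_0^*$.
\item If $k=8$, then $f_1+32f_0=-16s(f_1^*+32f_0^*)$.
\item If $k=10$, then $f_1+8f_0=32s(f_1^*+8f_0^*)$.
\end{enumerate}
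\end{lemma}
\begin{proof}
As $f$ has period 1 and $f^*$ has period 2, the function $f$ is a modular form of weight $k$ for $\Gamma_0(2)$. Let $e=1+24q+\cdots$ be the form of weight 2 for this group, and consider the forms of weight 4
\[
A=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}=1-16q+\cdots,\qquad
B=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}=q+\cdots .
\]
The slash operator of $\tau\mapsto-1/\tau$ sends $e$, $A$, $B$ to $-\frac12e(\tau/2)$, $16B(\tau/2)$, $2^{-8}A(\tau/2)$. The relations are now checked on the bases $\{eA,eB\}$, $\{A^2,AB,B^2\}$ and $\{eA^2,eAB,eB^2\}$ of the three spaces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Let $\psi$ be a homogeneous harmonic polynomial of degree $d$ on $V$. For $M\in\{S,S^\vee\}$ put
\[
\theta^M_j(\tau)=\sum_{v\in M,\ v\cdot h=j}\psi(\bar v)\,q^{j^2/8-v^2/2}.
\]
This depends only on $j$ modulo 4. Since $S$ has a vector of degree 1, the lattice $S\cap V$ has determinant $2^{2\sigma+2}$, and $v\mapsto\bar v$ identifies $S^\vee/\ZZ h$ with its dual. Poisson summation gives
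\begin{equation}\label{eq:poisson}
\theta_j^S(-1/\tau)=\frac s2\,(\tau/i)^{21/2}(-\tau)^d\sum_{k\bmod4}i^{jk}\,\theta_k^{S^\vee}(\tau).
\end{equation}

Let first $d=1$. Then $\theta^M_{-j}=-\theta^M_j$, so $\theta_1^S(-1/\tau)=s(\tau/i)^{23/2}\theta_1^{S^\vee}(\tau)$. Lemma~\ref{lem:modular}(c) applies to
\[
\theta_1^S/\eta^3=\sum_{l\in\cL}\psi(\bar l)\,q+\cdots,\qquad
\theta_1^{S^\vee}/\eta^3=\sum_{v\in\cB}\psi(\bar v)\,q^{1/2}+\cdots
\]
and yields \eqref{eq:sum}.

Let now $d$ be even, and let $\phi=\sum C(n,j)q^n\zeta^j$ be a weak Jacobi form of even weight $w$ and index 2. By \cite[\S5]{EZ}, the series $g_j=\sum_{n\ge0}C(n,j)q^{n-j^2/8}$ depends only on $\pm j$ modulo 4, and
\[
g_j(-1/\tau)=\frac12\,\tau^w(\tau/i)^{-1/2}\sum_{k\bmod4}i^{jk}g_k(\tau).
\]
Together with \eqref{eq:poisson}, this shows that
\begin{equation}\label{eq:pairing}
f=\sum_{j=-1}^2g_j\theta_j^S\qquad\text{and}\qquad f^*=\sum_{j=-1}^2g_j\theta_j^{S^\vee}
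\end{equation}
satisfy the hypothesis of Lemma~\ref{lem:modular} with $k=10+w+d$. For $\phi$ we take the products of the two standard forms of index 1 \cite[\S9]{EZ}. Their first coefficients are as follows.
\[
\begin{array}{cccccc}
\toprule
\phi & w & C(0,0) & C(0,\pm1) & C(0,2) & C(1,0)\\
\midrule
\phi_{-2,1}^2 & -4 & 6 & -4 & 1 & 80\\
\phi_{-2,1}\phi_{0,1} & -2 & -18 & 8 & 1 & -448\\
\phi_{0,1}^2 & 0 & 102 & 20 & 1 & 1904\\
\bottomrule
\end{array}
\]
Let $Q$ be the number of vectors of square $-2$ and degree 2 in $S$, and $Q^*$ the number of vectors of square $-1$ and degree 2 in $S^\vee$. For $\psi=1$ we have
\begin{align*}
f_0&=C(0,0), & f_1&=C(1,0)+C(0,0)R+2C(0,1)N+Q,\\
f_0^*&=C(0,0)+c, & f_1^*&=C(0,0)a+2C(0,1)b+Q^*,
\end{align*}
so Lemma~\ref{lem:modular} gives
\begin{align*}
32+6R-8N+Q&=512s(6+c),\\
s(6a-8b+Q^*)&=48+8s(6+c),\\
-1024-18R+16N+Q&=-16s(-576-18a+16b+32c+Q^*),\\
2720+102R+40N+Q&=32s(816+102a+40b+8c+Q^*).
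\end{align*}
Eliminating $Q$ and $Q^*$, we find
\[
N-R=12+16s(14+a-b-3c),\qquad N+2R=-24+32s(16+2a+b).
\]
These two equations are equivalent to \eqref{eq:N} and \eqref{eq:R}.
\end{proof}

\begin{remark}
If $R=0$, then \eqref{eq:R} forces $\sigma\ge3$. For $\sigma=3$ we get $a=b=c=0$ and $N=40$, and for $\sigma\ge4$ formula \eqref{eq:NR} gives $N\le32$. This recovers Degtyarev's result that a smooth supersingular quartic over $\KK$ has 40 or at most 32 lines \cite[Theorem~1.1]{degtyarev}.
\end{remark}

\subsection{Changing the Artin invariant}

\begin{lemma}\label{lem:change}
Let $(S,h)$ be a supersingular pair.
\begin{enumerate}[(a)]
\item Let $x\in S\setminus2S^\vee$ have square $-4$ and degree 0. Then the lattice $S_x=\{v\in S:v\cdot x\in2\ZZ\}$ defines a supersingular pair of Artin invariant $\sigma+1$, provided that it meets $\cL$.
\item Let $\gamma\in S^\vee\setminus S$ have even square, and suppose that $\gamma+S$ does not meet $\cC$. Then $S+\ZZ\gamma$ defines a supersingular pair of Artin invariant $\sigma-1$. Its sets $\cA,\cB,\cC$ are obtained from those of $S$ by keeping the vectors $v$ with $v\cdot\gamma\in\ZZ$.
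\item Given $v_1,\dots,v_t\in S^\vee\setminus S$ with $1\le t\le\min(2,\sigma-1)$, there is a vector $\gamma\in S^\vee$ of even square such that $v_i\cdot\gamma\notin\ZZ$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from $S_x^\vee=S^\vee+\ZZ\frac x2$ and $(S+\ZZ\gamma)^\vee=\{v\in S^\vee:v\cdot\gamma\in\ZZ\}$. The conditions $v_i\cdot\gamma\notin\ZZ$ define an affine subspace of $S^\vee/S$ of dimension greater than $\sigma$. The bilinear form cannot vanish on its direction, so the quadratic form is not constant on it. This proves (c).
\end{proof}

\section{Artin invariants 1 and 2}\label{sec:small}

\begin{definition}
A supersingular pair is \emph{basic} if $\sigma=1$ and $a=b=c=0$.
\end{definition}

By Proposition~\ref{prop:theta}, a basic pair has $R=36$, $N=160$ and $\sum_{l\in\cL}\bar l=0$.

\begin{lemma}\label{lem:design}
For a basic pair and every $x\in V$ we have
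\[
\sum_{l\in\cL}\langle\bar l,x\rangle^2+2\sum_{r\in\cR}\langle r,x\rangle^2=24\,|x|^2 .
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:pairing} with $d=2$. Write $R_\psi,N_\psi,Q_\psi,Q^*_\psi$ for the sums of $\psi(\bar v)$ over the sets counted by $R,N,Q,Q^*$. For each $\phi$ in the table we have $f_0=f_0^*=0$ and $f_1^*=Q_\psi^*$. For $\phi=\phi_{-2,1}^2$, Lemma~\ref{lem:modular}(b) gives
\[
6R_\psi-8N_\psi+Q_\psi=-8Q^*_\psi .
\]
For $\phi=\phi_{0,1}^2$, the function $f$ is a cusp form of weight 12 for $\Gamma_0(2)$. Hence, with $\Delta=\eta^{24}=q-24q^2+\cdots$,
\[
f=f_1\Delta(\tau)+2^{12}y\,\Delta(2\tau),\qquad -\tfrac12f^*=f_1\Delta(\tau)+y\,\Delta(\tau/2)
\]
for some constant $y$. All vectors of $S^\vee\setminus S$ have odd square, so the coefficient of $q$ in $f^*$ is $f_1$. Comparing coefficients, we get $f_1=16y=-8f_1^*$, that is,
\[
102R_\psi+40N_\psi+Q_\psi=-8Q_\psi^* .
\]
Thus $N_\psi+2R_\psi=0$ for every harmonic quadratic $\psi$. This means that the left-hand side of the statement is a multiple of $|x|^2$. Its trace is $160\cdot\frac94+2\cdot36\cdot2=24\cdot21$.
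\end{proof}

We call a line \emph{trinodal} if it passes through three nodes and through no other singular point.

\begin{proposition}\label{prop:basic}
A basic pair is of one of the following two kinds.
\begin{enumerate}[(I)]
\item $\cR=\bA_3+12\bA_1$. There are 16 trinodal lines, four through each node, and 8 further lines. The latter pass only through the point $\bA_3$, and four of them belong to each orbit of end weights.
\item $\cR=4\bA_2+6\bA_1$. There are 2 trinodal lines and 24 further lines. The latter pass through exactly one cusp and one node, and each cusp is joined to each node.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $l\in\cL$ and let $k$ be the number of roots $r$ with $l\cdot r=1$. By Lemma~\ref{lem:products}(a), the sum of $(\langle\bar l,\bar l'\rangle-\frac14)(\langle\bar l,\bar l'\rangle+\frac34)$ over all $l'\in\cL$ is $6+2k$. As $\sum\bar l'=0$, it follows that $\sum\langle\bar l,\bar l'\rangle^2=36+2k$. Lemma~\ref{lem:design} with $x=\bar l$ gives $36+6k=54$, so $k=3$.

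Next, fix a root $r$ and let $n_r$ be the Coxeter number of its component. Since $\sum_{r'\in\cR}\langle r,r'\rangle^2=4n_r$, Lemma~\ref{lem:design} shows that
\begin{equation}\label{eq:through}
\#\{l\in\cL:l\cdot r=1\}=24-4n_r .
\end{equation}
The sum of these numbers over the 36 roots is $3\cdot160$, whence $\sum_r(n_r-2)=24$. The contributions of $\bA_1$, $\bA_2$, $\bA_3$ to the last sum are 0, 6, 24, and any other component contributes more. So $\cR$ is of one of the two stated types.

Since $k=3$, a line is trinodal, or joins a node and a cusp, or passes only through $\bA_3$ with an end weight. In case (I), formula \eqref{eq:through} gives 8 lines through $\bA_3$ and $16/4=4$ lines through each node. By \eqref{eq:hat}, with $T$ the set of all singular points, $p$ lines with end weights in the same orbit satisfy
\begin{equation}\label{eq:ends}
|\hat l_1+\dots+\hat l_p|^2=\tfrac12p(4-p),
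\end{equation}
so $p\le4$. In case (II), each cusp lies on $12/2=6$ lines, which pass through distinct nodes by Lemma~\ref{lem:products}(c). These 24 lines account for 144 elements of $\cL$, and the remaining 16 form two trinodal lines.
\end{proof}

\begin{definition}\label{def:Y}
A supersingular pair is \emph{of type $\cY$} if $\cR=\bA_3$, $b=c=0$, there are exactly 64 free lines, and one of the following holds:
\begin{enumerate}[(i)]
\item $\sigma=3$, the set $\cA$ consists of the six middle weights of $\bA_3$, and all lines are free;
\item $\sigma=2$, $a=0$, and exactly four lines are not free; they have end weights in the same orbit.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sigma2}
Let $(S,h)$ be a supersingular pair with $\sigma=2$.
\begin{enumerate}[(a)]
\item If $R=12$, then either the pair is of type $\cY$, or $\Phi\le51$ and $\cR$ is $6\bA_1$ or $\bA_2+3\bA_1$.
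\item The root system $\cR$ is not $\bA_3+2\bA_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $R=12$ or $\cR=\bA_3+2\bA_1$. By Proposition~\ref{prop:theta} we have $a=c=0$, $N=80$, and $b=0$ or $b=1$, respectively. By Lemma~\ref{lem:change}, there is a basic pair $(S_1,h)$ such that $S$ is the kernel of a homomorphism $\chi\colon S_1\to\ZZ/2$. We say that a singular point of $S_1$ \emph{survives} if all its roots lie in $S$. A cusp which does not survive leaves $\bA_1$, and a point $\bA_3$ which does not survive leaves $\bA_2$ or $2\bA_1$.

In each orbit of weights occurring in Proposition~\ref{prop:basic}, any two weights differ by a root. If the point does not survive, then $\chi$ splits this orbit into two orbits of the Weyl group of $S$. Therefore a line of $S_1$ through exactly $t$ non-surviving points contains $2^{t-1}$ lines of $S$ if $t\ge1$, and at most one if $t=0$.

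If $S_1$ is of kind (II), then $R=12$. Either one cusp and no node survives, and $\Phi\le6+18\cdot2+2\cdot4=50$; or two nodes and no cusp survive, and $\Phi\le8+16\cdot2+2\cdot4=48$. The root system is $\bA_2+3\bA_1$ or $6\bA_1$, respectively.

Let $S_1$ be of kind (I), with $k$ surviving nodes. A trinodal line through $i$ of them contains at most $4-2i+\binom i2$ lines of $S$. By Lemma~\ref{lem:products}(c),
\[
\Phi\le8+64-8k+\binom k2 .
\]
If $\bA_3$ does not survive, then either $\cR=\bA_2+3\bA_1$, $k=3$ and $\Phi\le51$, or $\cR=6\bA_1$, $k=4$ and $\Phi\le46$.

Finally, suppose that $\bA_3$ survives, so that $k=2b$. Each trinodal line has four elements in $S$; for $k=0$ they give 64 free lines. Since $N=80$, exactly four of the eight lines through $\bA_3$ lie in $S$, say $p$ for one orbit of end weights and $4-p$ for the other. Consider the sum $y=\sum(-1)^{\chi(l)}\bar l$ over the set $\cL$ of $S_1$. By \eqref{eq:sum}, applied to $S_1$ and to $S$, we have $y=16\sum_{v\in\cB}\bar v$, so
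\[
|y|^2=320\,b .
\]
We now compute $y$ line by line. The lines through $\bA_3$ contribute 8 times the sum of the vectors $\hat l$ of those lying in $S$. By \eqref{eq:hat} and \eqref{eq:ends}, this vector has norm $64p(4-p)\le256$; it is orthogonal to all roots of $S_1$. A trinodal line with $t\ge2$ contributes 0. There is at most one trinodal line with $t=1$, and none if $k=0$; it contributes 4 times a root. Hence $|y|^2\le256+32<320$. It follows that $b=0$, and then $p\in\{0,4\}$.
\end{proof}

\section{Pairs with at least 52 lines}\label{sec:52}

The aim of this section is the following result.

\begin{proposition}\label{prop:52}
A supersingular pair with $\Phi\ge52$ is of type $\cY$.
\end{proposition}

\subsection{Reduction}

\begin{definition}
A supersingular pair is \emph{reduced} if all its singular points are nodes, except possibly for one point of type $\bA_2$, $\bA_3$ or $\bD_4$. The number of nodes is denoted by $\nu$.
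\end{definition}

\begin{lemma}\label{lem:reduction}
If a supersingular pair $(S,h)$ is not reduced, then a sublattice of index 2 in $S$ defines a supersingular pair with at least as many lines.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:change}(a), it suffices to find orthogonal roots $r,r'$ such that $x=r+r'$ has odd product with some root and every line has a representative $l$ with $l\cdot x$ even.

Suppose that two singular points are not nodes, and choose $r$ in one and $r'$ in the other. Each of them contains three roots with sum 0, and by Lemma~\ref{lem:products}(b) a given $l\in\cL$ is orthogonal to one of the three. The Weyl group is transitive on the roots of a component, so we can arrange that $l\cdot r=l\cdot r'=0$.

Otherwise, $\cR$ contains a subsystem $\bA_4=\{e_i-e_j: i\ne j\}$, and we take $r=e_1-e_2$, $r'=e_3-e_4$. The products of $l$ with this subsystem are those of a vector in $\{0,1\}^5$. After a permutation of the coordinates, the first two are equal and so are the next two. Again $l\cdot x=0$.

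In both cases some root has product 1 with $r'$ and 0 with $r$.
\end{proof}

Until \S\ref{subsec:conclusion}, the pair $(S,h)$ is reduced and $\Phi\ge52$. Since $N\ge52$, Proposition~\ref{prop:theta} gives
\begin{equation}\label{eq:a-large}
\begin{aligned}
&4\le a\le R/2&&\text{if }\sigma=3,\\
&a\ge16,\quad N\le2R+32,\quad R\ge10&&\text{if }\sigma\ge4.
\end{aligned}
\end{equation}
We call a vector of $\cA$ \emph{loose} if it is orthogonal to all roots, and \emph{tied} otherwise.

\begin{lemma}\label{lem:A}
\begin{enumerate}[(a)]
\item If $j$ is the number of lines not orthogonal to the span of $u$ linearly independent loose vectors, then $j\le2u$ and $j\le2b$.
\item A $W$-orbit of tied vectors consists of the four vectors $\frac12(\pm r\pm r')$ attached to two nodes, or of the six middle weights of $\bA_3$, or of eight minuscule weights of $\bD_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
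Let $v$ be loose. The product $l\cdot v$ is constant on each line, and it lies in $\{0,\pm1\}$ by the Cauchy--Schwarz inequality. If $l\cdot v=l'\cdot v=1$ for two distinct lines, then $l'+2v\in\cL$ has product at least 2 with $l$, contrary to Lemma~\ref{lem:products}. So at most two lines are not orthogonal to $v$. If there is one, then $\cB$ contains a vector $l\pm v$, which is congruent to $v$ modulo $S$. Two independent loose vectors $v,v'$ are not congruent, for otherwise $v\cdot v'=0$ and $v+v'$ would be a root not orthogonal to $v$. This proves (a).

If $v$ is tied, then $v\cdot r=1$ for some root $r$. Then $r'=2v+r$ is a root orthogonal to $r$, and $v=\frac12(r'-r)$. As $v$ has integral product with all roots, either $r$ and $r'$ belong to two nodes, or they belong to the same point and $v$ is a weight of norm 1.
\end{proof}

\subsection{The case of a point of type $\bD_4$}

\begin{lemma}\label{lem:D4}
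There is no singular point of type $\bD_4$.
\end{lemma}
\begin{proof}
Suppose that $P$ is such a point. By Lemma~\ref{lem:products}(d), at least 49 lines are orthogonal to it. There are no loose vectors, since otherwise 47 lines would be orthogonal to a space of dimension 5, contrary to Lemma~\ref{lem:rank}.

We use \eqref{eq:rank} with $U$ the span of $P$ and $T$ a set of nodes. A node on $k$ of the lines contributes
\[
49-\tfrac{19}4k+\tfrac14k(k-1)=24+\tfrac14(k-10)^2\ge24
\]
to the left-hand side, and we must subtract a further $1/2$ if two nodes are joined by a line. For two nodes and $n=49$ the left-hand side is at least $243.5$, while the right-hand side is less than 230. So $\nu\le1$, and $\cA$ consists of weights of $P$.

Minuscule weights of $\bD_4$ in different orbits have non-integral product. Hence at most one line passes through $P$ if $a>0$, and none if $a\ge16$. In the latter case $a=24$, since two orbits generate the weight lattice.

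If $\nu=1$, then $R=26$ is not divisible by 4, so $\sigma\ge3$ by \eqref{eq:R} and $a>0$ by \eqref{eq:a-large}. We may then take one node and $n=51$. The left-hand side of \eqref{eq:rank} is at least 220 and the right-hand side is less than 217.

Thus $\nu=0$. The number of free lines lies between 49 and 54 by Lemma~\ref{lem:rank}, and it is congruent to $N$ modulo 8. So $8\nmid N$, and $\sigma\ge4$ by \eqref{eq:N}. Then $a=24$ and all lines are free. Now \eqref{eq:N} forces $\sigma=4$, and \eqref{eq:R} gives $c\le6$. Hence there are $N\ge56$ free lines, a contradiction.
\end{proof}

We can therefore apply Proposition~\ref{prop:estimate}. Subtracting $6R$ from both sides of \eqref{eq:estimate}, we obtain
\begin{equation}\label{eq:estimate2}
33\nu+\kappa'+49u\le54+3(N-2R)+6j+\tfrac3{16}j^2,
\end{equation}
where $\kappa'=0$, $61$, $75$ for $\cR=\nu\bA_1$, $\bA_2+\nu\bA_1$, $\bA_3+\nu\bA_1$.

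\subsection{The case $\sigma\le2$}

\begin{lemma}\label{lem:low}
If $\sigma\le2$, then the pair is of type $\cY$.
\end{lemma}
\begin{proof}
By \eqref{eq:NR} and \eqref{eq:estimate2} with $u=j=0$, we have $33\nu+\kappa'\le126+3\cdot2^{7-\sigma}$. For $\sigma=1$ this gives $\nu\le9$ and $R\le30$, whereas $R\ge36$ by \eqref{eq:R}.

For $\sigma=2$ we have $33\nu+\kappa'\le222$ and $R=12+4(a+b+c)$. So either $R=12$, or $\cR$ is $\bA_3+2\bA_1$ or $\bA_3+4\bA_1$. In view of Proposition~\ref{prop:sigma2}, only the last possibility remains to be excluded. There, \eqref{eq:estimate} gives $N>80$, whence $a=2$, $b=c=0$ and $N=96$. By Lemma~\ref{lem:A}, the two vectors of $\cA$ are loose and orthogonal to all lines. With $u=1$ and $j=0$, inequality \eqref{eq:estimate} reads $376\le342$, which is false.
\end{proof}

\subsection{The case $\sigma\ge3$}

\begin{lemma}\label{lem:high}
If $\sigma\ge3$, then the pair is of type $\cY$.
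\end{lemma}
\begin{proof}
By \eqref{eq:a-large} we have $R\ge8$, which implies $33\nu+\kappa'\ge75$. Choose $u\le3$ independent loose vectors, with $u$ as large as possible, and let $j$ be as in Lemma~\ref{lem:A}. If $\sigma=3$, then $N-2R\le40-4b\le40-2j$ by \eqref{eq:NR}. If $\sigma\ge4$, then $N-2R\le32$. Since $j\le2u$, in both cases \eqref{eq:estimate2} yields
\begin{equation}\label{eq:four}
33\nu+\kappa'\le174,\ 125,\ 79,\ 45\qquad\text{for }u=0,\ 1,\ 2,\ 3,\text{ respectively}.
\end{equation}

\begin{claim}
There are no loose vectors.
\end{claim}
\begin{proof}[Proof of the claim]
The case $u=3$ is excluded by \eqref{eq:four}. If $u=1$, then \eqref{eq:four} and $R\ge8$ give $\nu\le1$. So $R\le14$, and $a\in\{2,8\}$ by Lemma~\ref{lem:A}(b). This contradicts \eqref{eq:a-large}.

If $u=2$, then $\cR=\bA_3$. The loose vectors lie in a plane and have products in $\frac12\ZZ$, so there are 4 or 6 of them. Hence $a\le12$ and $\sigma=3$. Then $a+b+c=6$, so either $N=56$ and $j\le4$, or $N=64$ and $b=j=0$. By Lemma~\ref{lem:rank}, the number $N_0$ of free lines is at most $46+j$. The other lines have at least four elements. In both cases we obtain $\Phi\le\frac14(N+3N_0)<52$.
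\end{proof}

By \eqref{eq:four}, the root system is now $4\bA_1$, $5\bA_1$, or one of $\bA_2+\nu\bA_1$, $\bA_3+\nu\bA_1$ with $\nu\le3$. Moreover, \eqref{eq:estimate} with $u=j=0$ shows that
\begin{equation}\label{eq:rank4}
\rk\cR\le4\ \text{ if }N\le56,\qquad \cR\ne\bA_3+3\bA_1\ \text{ if }N\le72 .
\end{equation}
Suppose that $\sigma\ge4$. By \eqref{eq:a-large} and Lemma~\ref{lem:A}(b), either $\cR=5\bA_1$ and $N\le52$, or $\cR=\bA_3+3\bA_1$, $a\le18$ and $N\le56$. Both contradict \eqref{eq:rank4}.

So $\sigma=3$. Then $a\le8$, $N\le72$ and $\cR\neq\bA_3+3\bA_1$. We cannot have $a=8$, as this would require $\nu\ge3$ and $R\ge16$. Two cases are left.

\emph{Case $a=4$.} Here $N=56$, $c=0$ and $\cA=\{\frac12(\pm r\pm r')\}$ for two nodes. By \eqref{eq:rank4}, the root system is $4\bA_1$ or $\bA_2+2\bA_1$, so $b\le1$. The set $\cA\cup\cB$ meets at most two classes modulo $S$. Lemma~\ref{lem:change} provides an overlattice $S'$ with $\sigma=2$ and $a=b=c=0$, and
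\[
S=\{v\in S':v\cdot(r+r')\in2\ZZ\}.
\]
The root system of $S'$ has 12 elements and rank at least 4. By Proposition~\ref{prop:sigma2}, it is $6\bA_1$ or $\bA_2+3\bA_1$, and $\Phi(S')\le51$. Since $R<12$, some root of $S'$ has odd product with $r+r'$. Hence one of $r,r'$ belongs to a cusp of $S'$, and the three nodes of $S'$ survive in $S$. As in the proof of Proposition~\ref{prop:sigma2}, each line of $S'$ contains at most one line of $S$. So $\Phi\le51$, a contradiction.

\emph{Case $a=6$.} Here $\cR=\bA_3+\nu\bA_1$, the set $\cA$ consists of the middle weights, and $b+c=\nu\le2$ by \eqref{eq:R}. Suppose that $\nu>0$. The vectors of $\cA$ are congruent modulo $S$, so we can choose $\gamma\in S^\vee$ of even square which has non-integral product with all of them and with one vector of $\cB\cup\cC$. If $c=2$, then the two vectors of $\cC$ are congruent, so neither lies in $\gamma+S$. Thus $S'=S+\ZZ\gamma$ defines a pair with $\sigma=2$, $a=c=0$ and $b\le\nu-1$. It has at most $8+4\nu$ roots, and these include the $12+2\nu$ roots of $S$. Hence its root system is $\bA_3+2\bA_1$, contrary to Proposition~\ref{prop:sigma2}(b).

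Therefore $\cR=\bA_3$, $b=c=0$ and $N=64$. If $l\cdot v=1$ for some $l\in\cL$ and $v\in\cA$, then $l+v\in\cB$. So $\cL$ is orthogonal to $\cA$, and all 64 lines are free.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:52}]
Let $(S,h)$ be a counterexample with maximal Artin invariant. By Lemmas~\ref{lem:low} and \ref{lem:high} it is not reduced. By Lemma~\ref{lem:reduction} and maximality, it contains a pair of type $\cY$ with index 2. Hence $b=c=0$, and either $\sigma=1$ and $a=0$, or $\sigma=2$ and $\cA$ lies in a single class modulo $S$. In both cases $S$ is contained in a basic pair, by Lemma~\ref{lem:change}. Since $\cR$ contains $\bA_3$, Proposition~\ref{prop:basic} gives $\bA_3\subset\cR\subset\bA_3+12\bA_1$. So the pair is reduced, a contradiction.
\end{proof}

\section{The family $\cY$}\label{sec:family}

We call the line $x_0=x_1=0$ in $\PP^3$ the \emph{axis}. The lines disjoint from it are given by
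\begin{equation}\label{eq:line}
x_2=\alpha_0x_0+\alpha_1x_1,\qquad x_3=\beta_0x_0+\beta_1x_1 .
\end{equation}

\begin{lemma}\label{lem:family}
Every member of $\cY$ is a K3 quartic surface with exactly one singular point, of type $\bA_3$. It contains 68 lines if $\mu_0\mu_1=0$, and 64 lines otherwise.
\end{lemma}
\begin{proof}
The derivatives with respect to $x_2$ and $x_3$ vanish simultaneously only on the axis, which meets the surface only in $P=[0:0:0:1]$. If $x_0,x_1,x_2$ have weights $2,2,1$, the local equation at $P$ is $x_0x_1+x_2^4$ up to terms of higher weight. So $P$ is of type $\bA_3$.

The line \eqref{eq:line} lies on the surface if and only if
\[
\alpha_i^4=\lambda_i\alpha_i+\mu_i\beta_i,\qquad\beta_i^2=\lambda_i\alpha_{1-i}+\mu_i\beta_{1-i}\qquad(i=0,1).
\]
This system has no solutions at infinity and its Jacobian determinant is $(\lambda_0\mu_1+\lambda_1\mu_0)^2\ne0$, so it has $4\cdot4\cdot2\cdot2=64$ solutions. Any other line passes through $P$ and lies in a plane $x_{1-i}=0$ of the tangent cone. The section $x_2^4+x_i^3(\lambda_ix_2+\mu_ix_3)=0$ by this plane is irreducible if $\mu_i\ne0$, and it consists of four distinct lines if $\mu_i=0$. At most one $\mu_i$ vanishes.
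\end{proof}

\begin{remark}
In \cite{veniani2} the family $\cX$ is written as
\[
\lambda x_0x_1^2x_2+x_1^4+x_1x_2^3+x_0^3x_3+x_0x_2x_3^2=0 .
\]
Exchanging $x_1$ and $x_2$, and then replacing $x_3$ by $x_3+\sqrt\lambda\,x_2$, we get the member of $\cY$ with $(\lambda_0,\mu_0,\lambda_1,\mu_1)=(\sqrt\lambda,1,1,0)$. Every member with $\mu_1=0$ can be rescaled to this form, if $\lambda=0$ is allowed.

The equation of $\cY$ is additive in $(x_2,x_3)$, so the 64 solutions above act on the surface by translations and permute the lines \eqref{eq:line} transitively. A projective equivalence between two members may thus be assumed to preserve $P$, its tangent cone and the line $x_2=x_3=0$. Since the monomial $x_0x_1x_2^2$ does not occur, it is then diagonal, up to exchanging $x_0$ and $x_1$. It follows that $\cY$ has two moduli.
\end{remark}

\begin{proposition}\label{prop:equation}
If the pair of a K3 quartic surface $X$ over $\KK$ is of type~$\cY$, then $X$ is projectively equivalent to a member of $\cY$.
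\end{proposition}
\begin{proof}
We place the singular point at $P=[0:0:0:1]$, with tangent cone $x_0x_1=0$. Let $E_1,E_2,E_3$ be the chain of exceptional curves. The monomial $x_2^3x_3$ does not occur in the equation, because $P$ is not a cusp. If the axis lay on $X$, its strict transform would meet $E_2$, which Definition~\ref{def:Y} excludes. So the equation can be written as
\begin{equation}\label{eq:general}
x_0x_1x_3^2+x_3(x_2^2p_1+x_2p_2+p_3)+x_2^4+x_2^3q_1+x_2^2q_2+x_2q_3+q_4=0,
\end{equation}
where $p_i$ and $q_i$ are forms of degree $i$ in $x_0,x_1$.

The planes through the axis cut out a pencil of class $F=h-E_1-2E_2-E_3$, with no base points outside the $E_i$. We have $F^2=F\cdot E_1=F\cdot E_3=0$ and $F\cdot E_2=2$. Hence $F$ is nef and defines a genus 1 fibration on $Z$, of which the free lines are sections.

\begin{claim}
This fibration is quasi-elliptic, and its curve of cusps is $E_2$.
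\end{claim}
\begin{proof}[Proof of the claim]
The curves $E_1$ and $E_3$ lie in the two fibers given by $x_0x_1=0$. In case (ii) of Definition~\ref{def:Y}, one of them forms a fiber of type $\mathrm I_0^*$ together with the four lines through $P$. No other fiber contains a line. A plane quartic with a triple point which contains no line is integral. So every other reducible fiber has two components: either two conics, or an integral quartic and one of $E_1,E_3$. Let $t$ be the number of these fibers. The curve $E_2$ meets each of their components once; for a conic $C$ this follows from $0=F\cdot C=2-2E_2\cdot C$.

Let $\Lambda$ be the orthogonal complement of $F$ and a section in $\NS(Z)$, with the sign of the form reversed. It has rank 20 and determinant $2^{2\sigma}$, and $\Lambda^\vee$ has integral norms. Lemma~\ref{lem:modular}(c), applied to the theta series of $\Lambda$ and $\Lambda^\vee$, shows that $\Lambda$ has $2^{5-\sigma}(8+n_1)-8$ roots, where $n_1$ is the number of vectors of norm 1 in $\Lambda^\vee$. These roots come from the reducible fibers. In case (i), the four vectors $\frac12(\pm E_1\pm E_3)$ give $n_1\ge4$, so $2t\ge40$. In case (ii), we get $2t+24\ge56$.

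In both cases $2t>24$, so the fibration cannot be elliptic, and the fiber components span $F^\perp$ over $\mathbb Q$. The curve of cusps $K$ is a smooth rational curve with $K\cdot F=2$. It meets both components of a fiber of type $\mathrm{III}$ and the double component of a fiber of type $\mathrm I_0^*$ (see \cite[\S4]{veniani2}). So $K-E_2$ is orthogonal to all fiber components, and $K=E_2+mF$ for some rational $m$. Since $K^2=E_2^2=-2$, we have $m=0$.
\end{proof}

Putting $x_3=1$, $x_0=x_2^2y_0$ and $x_1=x_2^2y_1$ in \eqref{eq:general}, we obtain the chart
\[
y_0y_1+p_1(y_0,y_1)+1+x_2\,(p_2+q_1)(y_0,y_1)+x_2^2(\cdots)=0
\]
of $Z$. Here $E_2$ is the smooth conic $x_2=0$ and the fibration is given by $[y_0:y_1]$. By the claim, the derivations $y_0\partial_{y_0}+y_1\partial_{y_1}$ and $\partial_{x_2}$ send this equation to functions vanishing on $E_2$. So $p_1$ and $p_2+q_1$ are constant multiples of $y_0y_1+p_1+1$. They have no constant term, whence $p_1=p_2=q_1=0$.

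The equation is now the sum of $q_4$ and a polynomial additive in $(x_2,x_3)$. We can move one of the free lines to $x_2=x_3=0$ without changing this shape, and so assume that $q_4=0$. Adding a multiple of $x_2$ to $x_3$, we also remove the monomial $x_0x_1$ from $q_2$. Write $p_{ik}$ and $q_{ik}$ for the coefficients of $x_0^{i-k}x_1^k$ in $p_i$ and $q_i$.

Substituting \eqref{eq:line} gives five equations in $\alpha_0,\alpha_1,\beta_0,\beta_1$. Four of them have leading terms $\alpha_0^4$, $\alpha_1^4$, $\beta_0^2$, $\beta_1^2$. They define an algebra of dimension 64, with a basis formed by the monomials divisible by none of these terms. The fifth equation is
\[
q_{22}\alpha_0^2+q_{20}\alpha_1^2+q_{32}\alpha_0+q_{31}\alpha_1+p_{32}\beta_0+p_{31}\beta_1=0 .
\]
The free lines give 64 distinct common solutions. So the algebra is reduced and the fifth polynomial is zero in it. This polynomial is a combination of basis monomials, so all its coefficients vanish. What remains of \eqref{eq:general} is the equation of $\cY$. The condition $\lambda_0\mu_1\ne\lambda_1\mu_0$ holds because the algebra is reduced at the origin.
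\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:gap}}\label{sec:proof}

\subsection{Supersingular case}

Lemma~\ref{lem:dictionary} and Propositions~\ref{prop:52} and \ref{prop:equation} give at once the following statement.

\begin{corollary}\label{cor:ss}
A supersingular K3 quartic surface over $\KK$ with at least 52 lines is projectively equivalent to a member of $\cY$.
\end{corollary}

\begin{example}\label{ex:51}
The number 52 cannot be lowered, as is shown by
\[
X:\ x_2(x_0^3+x_1^3)+x_0x_1x_3^2+x_2^3x_3=0 .
\]
The singular points of $X$ are the cusp $P=[0:0:0:1]$ and the three nodes $[1:\omega:0:0]$, $\omega^3=1$. With $D=\alpha_0\beta_1+\alpha_1\beta_0$, the line \eqref{eq:line} lies on $X$ if and only if
\[
\alpha_0\alpha_1D=0,\qquad\alpha_i(1+\alpha_i^2\beta_i)=0,\qquad\alpha_{1-i}+\beta_i^2+\alpha_i^2D=0\qquad(i=0,1).
\]
Distinguishing which $\alpha_i$ vanish, one finds 46 solutions $(\alpha_0,\alpha_1,\beta_0,\beta_1)$, namely 0 and
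\[
(t,t^{-4},t^{-2},t^8),\quad(0,t^2,t,t^{-4}),\quad(t^2,0,t^{-4},t),\qquad t^{15}=1 .
\]
The axis meets $X$ in $P$ and $[0:0:1:0]$. Through the first point pass the two lines $x_2=x_0x_1=0$, and through the second the three lines $x_3=x_0^3+x_1^3=0$. Hence $\Phi(X)=51$.

In the plane $x_2=tx_0$, the cubic residual to the line $x_0=x_2=0$ is $t(x_0^3+x_1^3)+x_1x_3^2+t^3x_0^2x_3=0$. It is singular where $x_0=0$ and $x_3^2=tx_1^2$. So $Z$ is quasi-elliptic, hence unirational, and $X$ is supersingular.
\end{example}

\subsection{Non-supersingular case}

We rely on two known bounds. A smooth quartic over $\KK$ which is not supersingular has at most 60 lines \cite[Theorem~1.3]{degtyarev}. A singular complex K3 quartic surface has at most 52 lines \cite[Theorem~1.1]{DR}. The lifting argument of \cite{degtyarev} transfers the second one to $\KK$.

\begin{lemma}\label{lem:lift}
If a singular K3 quartic surface $X$ over $\KK$ is not supersingular, then $\Phi(X)\le52$.
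\end{lemma}
\begin{proof}
We may assume that $X$ contains a line. The planes through it induce a genus 1 fibration on $Z$, which is elliptic because $Z$ is not unirational. An elliptic K3 surface of infinite height has Picard number 22 \cite[Theorem~1.7]{artin}, so $Z$ has finite height. A K3 surface of finite height, in any characteristic, lifts to characteristic 0 together with its whole Picard group \cite[Corollary~4.2]{LM}. Hence there is a complex K3 surface with N\'eron--Severi lattice $\NS(Z)$ on which $h$ is nef. As the pair is admissible, $h$ maps this surface birationally onto a K3 quartic surface \cite{saint-donat}. By Lemma~\ref{lem:dictionary}, the image is singular and contains $\Phi(X)$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Part (a) is Corollary~\ref{cor:ss} together with Example~\ref{ex:51}. Part (b) follows from (a) and Lemma~\ref{lem:lift}.
\end{proof}

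\begin{proof}[Proof of Theorem~\ref{thm:main}]
The members of $\cY$ have 64 or 68 lines by Lemma~\ref{lem:family}. By Theorem~\ref{thm:gap}, any other K3 quartic surface with more than 52 lines is smooth and not supersingular, so it has at most 60 lines.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin}
M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{borcherds}
R.~E. Borcherds, \emph{Classification of positive definite lattices}, Duke Math. J. \textbf{105} (2000), 525--567.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{degtyarev}
A.~Degtyarev, \emph{Lines in supersingular quartics}, J. Math. Soc. Japan \textbf{74} (2022); arXiv:1604.05836.

\bibitem{DIS}
A.~Degtyarev, I.~Itenberg and A.~S. Sert\"oz, \emph{Lines on quartic surfaces}, Math. Ann. \textbf{368} (2017), 753--809.

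\bibitem{DR}
A.~Degtyarev and S.~Rams, \emph{Lines on K3-quartics via triangular sets}, arXiv:2301.04127.

\bibitem{DGS}
P.~Delsarte, J.-M. Goethals and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. \textbf{55}, Birkh\"auser, 1985.

\bibitem{LM}
M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. \textbf{25} (2018); arXiv:1102.3377.

\bibitem{64lines}
S.~Rams and M.~Sch\"utt, \emph{64 lines on smooth quartic surfaces}, Math. Ann. \textbf{362} (2015), 679--698.

\bibitem{char2}
S.~Rams and M.~Sch\"utt, \emph{At most 64 lines on smooth quartic surfaces (characteristic 2)}, Nagoya Math. J. \textbf{232} (2018); arXiv:1512.01358.

\bibitem{rud-sha}
A.~N. Rudakov and I.~R. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983), 1476--1533.

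\bibitem{saint-donat}
B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{segre}
B.~Segre, \emph{The maximum number of lines lying on a quartic surface}, Quart. J. Math. Oxford Ser. \textbf{14} (1943), 86--96.

\bibitem{veniani1}
D.~C. Veniani, \emph{The maximum number of lines lying on a K3 quartic surface}, Math. Z. \textbf{285} (2017); arXiv:1502.04510.

\bibitem{veniani2}
D.~C. Veniani, \emph{Lines on K3 quartic surfaces in characteristic 2}, Q. J. Math. \textbf{68} (2017); arXiv:1606.02135.

\end{thebibliography}

\end{document}
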